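\documentclass[aps,prx,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cKS}{c_\text{\tiny KS}}
\newcommand{\bs}{{\bm s}}
\newcommand{\one}{{\bm 1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A replicated simulated annealing that provably reaches the Kesten-Stigum threshold\\
in sparse hard inference problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angelini and Ricci-Tersenghi gave numerical evidence that Replicated Simulated Annealing (RSA)
solves the planted coloring problem down to the Kesten-Stigum threshold $\cKS=(q-1)^2$, which plain
Simulated Annealing misses. We prove that RSA reaches this threshold once the coupling among replicas
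is modified. The replicas are split into two families that repel each other, with a strength that
decreases linearly with the degree of the vertex. For every $q\ge3$ and every $c>\cKS$, single-spin
Metropolis annealing of a number of replicas independent of the size $N$ finds a coloring correlated
with the planted one in $O(N)$ sweeps. This holds from any initial condition, and after an adversary
has changed a small constant fraction of the edges. The result extends to sparse block models with
equal expected degrees. To our knowledge, earlier guarantees for Monte Carlo dynamics in these models
covered only two communities, a large constant factor above the threshold. The proof uses no mixing
estimate. It rests on a sum rule that bounds the rate of escape from the paramagnetic state.
\end{abstract}

\maketitle

\section{Introduction}

Many inference problems have a range of parameters in which the data carry information about the
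signal, and yet no polynomial algorithm is known to extract it. The planted coloring of a sparse
random graph is a standard example \cite{KZ,DKMZ}. With $q=5$ colors, the cavity method places the
information-theoretic threshold at mean degree $c\simeq13.2$, while Belief Propagation (BP) needs
$c>\cKS=16$. This Kesten-Stigum (KS) threshold is conjectured to be the limit of efficient
algorithms. It is provably reached by methods based on non-backtracking walks \cite{BLM,AS} or on
the Bethe Hessian \cite{SKZ,SZ,DM}. Specially designed algorithms reach it even when a small fraction
of the edges is corrupted \cite{DDNS,MRW}.

Much less is known about Monte Carlo algorithms. Angelini and Ricci-Tersenghi \cite{ART} found that
Simulated Annealing stops at $c\simeq18$ for $q=5$, and attributed the failure to glassy states. They
then ran the Replicated Simulated Annealing (RSA) of Ref.~\cite{Bal}, in which $y$ ferromagnetically
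coupled copies are cooled together. They observed a threshold compatible with $\cKS$ and a running
time of about $N^2$. Their evidence consists of simulations and an approximate stability computation.
They asked whether this optimality holds in general and whether a better coupling exists. Coupled
copies have since been studied by statistical-physics methods in the perceptron \cite{CDS} and in
random constraint satisfaction \cite{ABR}.

The closest rigorous result is due to Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW}. They
prove that Glauber dynamics partially recovers two communities when the signal exceeds the KS value
by a sufficiently large constant factor, in a time of order at least $N^5$. They ask whether annealed
Glauber dynamics is computationally optimal with more communities. Related progress concerns dense
problems, namely the spiked Wigner model \cite{RW} and tensor PCA \cite{DS}.

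Here we close the gap to the KS threshold for a replicated annealing. Our results are the following.
\begin{description}
\item[RSA reaches the KS threshold]\hfill\\
With two mutually repelling families of replicas, RSA achieves partial recovery for all $q\ge3$ and
all $c>\cKS$. The number of replicas does not grow with $N$.
\item[Quadratic running time]\hfill\\
A cooling step $dT$ of order $1/N$ suffices from any initial configuration. This is the scaling
measured in Ref.~\cite{ART}.
\item[Robustness and generality]\hfill\\
The guarantee survives a number of adversarial edge changes proportional to $N$. It holds for all
sparse block models with equal expected degrees and a primitive connectivity matrix.
\item[Limits of the uniform coupling]\hfill\\
The critical temperature given by the linearized replicated BP equations of Ref.~\cite{ART} diverges
as $N\to\infty$. A degree-dependent coupling avoids the modes responsible for this.
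\end{description}
Our coupling is not the one simulated in Ref.~\cite{ART}, and we do not determine the threshold of
that coupling.

Section~\ref{sec:model} defines the problem, and Sec.~\ref{sec:uniform} examines the uniform
coupling. Section~\ref{sec:RSA} gives the algorithm and the main theorem, which is proved in
Sec.~\ref{sec:escape}. Section~\ref{sec:disc} discusses the result. The longer computations are in
the appendices.

\section{The planted coloring problem}
\label{sec:model}

Split $N$ vertices into $q\ge3$ classes of equal size, and let $\sigma_i$ be the class of vertex $i$.
The graph $G$ joins each pair of vertices in different classes independently with probability
$cq/[(q-1)N]$. The task is to infer $\sigma$ from $G$.

It costs little to treat a general \emph{block model}. There are $q\ge2$ classes of sizes
$n_\sigma N$, with $n_\sigma>0$, and the edge $ij$ is present with probability
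$W_{\sigma_i\sigma_j}/N$, where $W$ is symmetric. We assume that the matrix
$(W_{\sigma\sigma'}n_{\sigma'})$ is primitive and that all its row sums equal $c>1$. Its eigenvalues
are $c=\mu_1>|\mu_2|\ge\dots\ge|\mu_q|$. We take its right eigenvectors $\phi_1=1,\phi_2,\dots,\phi_q$
orthonormal with respect to the weights $n_\sigma$. The model is above the KS threshold when
$\mu_2^2>c$. For planted coloring $\mu_2=\dots=\mu_q=-c/(q-1)$, and the condition reads $c>(q-1)^2$.

The overlap of a coloring $s$ with the planted one is
\begin{equation}
Q(s)=\frac{q}{q-1}\max_{\pi\in S_q}\frac1N\sum_i\big[\delta_{\sigma_i,\pi(s_i)}-n_{\pi(s_i)}\big].
\end{equation}
For equal classes this is the overlap of Ref.~\cite{ART}. \emph{Partial recovery} means that $Q$
exceeds a positive constant with high probability, that is, with probability tending to one as
$N\to\infty$.

Let $A$ be the adjacency matrix and $D$ the diagonal matrix of the degrees $d_i$. The Bethe Hessian
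\cite{SKZ} is
\begin{equation}
\cH(z)=(1-z^2)I-zA+z^2D .
\end{equation}

\section{Limits of a uniform coupling among replicas}
\label{sec:uniform}

In Ref.~\cite{ART} every pair of replicas attracts on every vertex with the same strength $\gamma/y$.
The critical temperatures are located where the replicated BP equations, linearized around the
paramagnet on a given graph, acquire the eigenvalue one. In App.~\ref{app:RBP} we reduce these
equations to a shifted Bethe Hessian and prove the following.

\begin{proposition}\label{prop:uniform}
Fix $y\ge2$, $\gamma>0$ and $T_0>0$. With high probability, on both the planted and the random graph
of mean degree $c$, the linearized replicated BP equations have the eigenvalue one at some temperature
$T>T_0$.
\end{proposition}

The instability is localized on rare vertices of large degree. It does not contradict the finite-size
data of Ref.~\cite{ART}, nor does it show that their algorithm fails. It shows that their criterion
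has no finite limit, and it suggests weakening the coupling where the degree is large.

A second difficulty appears at large $y$. The replicas on one vertex then form a mean-field
ferromagnetic Potts model. For $q\ge3$ its free energy has a cubic term, so it orders discontinuously
while the uniform state is still locally stable \cite{Wu}. Such ordering carries no information on
$\sigma$. We avoid it by using an order parameter that is odd under a symmetry of the energy.

\section{Replicated Simulated Annealing with two families}
\label{sec:RSA}

Fix $t<1/\sqrt c$ such that $t|\mu_l|>1$ whenever $\mu_l^2>c$. For planted coloring any
$t\in\big((q-1)/c,\,1/\sqrt c\big)$ will do. Define the interaction matrix
\begin{equation}
J=A\quad\text{if }\mu_2<0,\qquad J=-A+\frac{4c}{N}(\one\one^T-I)\quad\text{if }\mu_2>0 .
\end{equation}
Planted coloring is the first case. In the second, the global term keeps the colors balanced.

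Take an even number $y$ of replicas $s^1,\dots,s^y$. Give half of them the label $\tau_a=+$ and the
others $\tau_a=-$. The energy is
\begin{equation}\label{eq:H}
H(\bs)=\sum_{a=1}^y\sum_{i<j}J_{ij}\,\delta_{s_i^a,s_j^a}
+\frac2y\sum_i\gamma_i\sum_{a:\tau_a=+}\ \sum_{b:\tau_b=-}\delta_{s_i^a,s_i^b},
\qquad \gamma_i=\max(\gamma-t\,d_i,0).
\end{equation}
For $J=A$ this is itself a weighted coloring problem, on the product of $G$ with a complete bipartite
graph.

The dynamics is the usual one. An update picks a pair $(i,a)$ and a color uniformly at random, and
accepts the change with probability $\min(1,e^{-\beta\Delta H})$, where $\beta=1/T$. A sweep consists
of $Ny$ updates, and after each sweep $T$ is lowered by $dT$.

Let $p_i^\pm\in\mathbb R^q$ be the empirical distribution of the colors of family $\pm$ on vertex $i$.
We set
\begin{equation}
u_i^\pm=q\,p_i^\pm-\one,\qquad x_i=\tfrac12(u_i^+-u_i^-),\qquad w_i=\tfrac12(u_i^++u_i^-).
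\end{equation}
The order parameter $x_i$ changes sign when the families are exchanged. The algorithm can monitor the
observable
\begin{equation}
Y(\bs)=\frac1N\sum_{i,j}M_{ij}\,x_i\cdot x_j,\qquad M=(1-t^2)I+tJ+t^2D,
\end{equation}
which does not involve $\sigma$. For planted coloring $M=\cH(-t)$. We measure success by the mean
overlap $\overline Q=y^{-1}\sum_aQ(s^a)$. To output a single coloring $\hat s$, we give each vertex
$i$, independently, the color $r$ with probability $[1+p_i^+(r)-p_i^-(r)]/q$.

Given $\delta>0$, the \emph{retrieval window} is
\begin{equation}\label{eq:window}
T_-\le T\le T_+,\qquad T_-=\frac{\gamma+1/t-t}{q},\qquad T_+=T_-+\frac{\delta}{2qt}.
\end{equation}
The annealing starts at any fixed temperature above $T_+$ and ends when $T$ falls below $T_-$.

\begin{theorem}\label{thm:main}
Consider planted coloring with $c>(q-1)^2$, or any block model of Sec.~\ref{sec:model} with
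$\mu_2^2>c$. There are $\delta,\kappa,\gamma_0>0$ such that, for every $\gamma\ge\gamma_0$ and every
even $y\ge\gamma^6$, there are constants $Q_0>0$ and $C_1$, independent of $N$, with the following
property. With high probability over $G$, statements (a)--(c) hold for RSA run from any initial
configuration, on any graph obtained from $G$ by adding or deleting at most $N/\gamma^4$ edges.
\begin{enumerate}
\item[(a)] Every configuration with $Y<-\kappa/\gamma$ has $\overline Q\ge Q_0$. From such a
configuration, $Q(\hat s)\ge Q_0$ with probability at least $1-C_1/N$.
\item[(b)] If $dT\le1/(C_1N)$, the annealing reaches a configuration with $Y<-\kappa/\gamma$ with
probability at least $1-e^{-N}$.
\item[(c)] If $dT\le1/(C_1N)$ and the annealing is not stopped there, the expected fraction of updates
in the retrieval window at which $\overline Q<Q_0$ is at most $C_1(N\,dT+1/N)$.
\end{enumerate}
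\end{theorem}

An update on vertex $i$, including the change of $Y$, costs $O(1+d_i)$ operations. Stopping when
$Y<-\kappa/\gamma$ thus gives partial recovery in expected time $O(N^2)$. Part (c) shows that the
stopping rule is not essential: if $dT=o(1/N)$, almost every time in the window is good. The ensemble
of Ref.~\cite{ART}, with exactly $cN/2$ edges, is covered because it can be coupled to ours with
$o(N)$ edge changes.

The following mean-field picture motivates these choices, although the proof does not rely on it. Put
\begin{equation}
K_i=\frac{\beta\gamma_i}{q},\qquad \omega=\frac{\beta}{qt},\qquad \zeta=qt\,(T-T_-)\in[0,\delta/2].
\end{equation}
Whenever $\gamma_i>0$ we have the exact identity
\begin{equation}\label{eq:tune}
(1-K_i)\,\delta_{ij}+\frac\beta q J_{ij}=\omega\,(M+\zeta I)_{ij}.
\end{equation}
For large $\gamma$, the mean-field free energy near the paramagnet is then proportional to
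\[
\omega\sum_{i,j}(M+\zeta I)_{ij}\,x_i\cdot x_j
+\sum_{i,r}\Big(2w_{i,r}^2-w_{i,r}x_{i,r}^2+\tfrac16x_{i,r}^4\Big)+\dots
\]
The second sum is positive and contains no term cubic in $x$. The first is the Bethe Hessian at the
parameter $t$ of our choice, whose negative directions are informative. Each replica on its own stays
at a very high temperature.

\section{Escape from the paramagnetic state}
\label{sec:escape}

Write $\epsilon=1/\gamma$. The correlation of the order parameter with the signal is the $q\times q$
matrix
\begin{equation}
X_{\sigma r}(\bs)=\frac1N\sum_i(\delta_{\sigma_i,\sigma}-n_\sigma)\,x_{i,r},
\end{equation}
and $\|X\|$ is its Frobenius norm. The randomness of the graph is used only in the next lemma, proved
in App.~\ref{app:graph}.

\begin{lemma}\label{lem:graph}
There are $\delta\in(0,1]$ and $C_0$ such that the following holds for every sufficiently small
$\epsilon>0$. With high probability, every graph within $\epsilon^4N$ edge changes of $G$ has these
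properties.
\begin{enumerate}
\item[(G1)] It has at most $cN$ edges, and $\sum_{i:\,d_i>\epsilon^{-1/8}}d_i\le\epsilon^3N$.
\item[(G2)] There is $v\in[-1,1]^N$ with $v^TMv\le-\delta N$.
\item[(G3)] $Y(\bs)\ge-C_0\|X(\bs)\|^2-\epsilon^2$ for every $\bs$.
\end{enumerate}
\end{lemma}

Let $\pi_T\propto e^{-H/T}$, and let $\av{\cdot}$ denote the average over $\pi_T$. As a tool we use
the heat-bath dynamics, which resamples each spin from its conditional law at rate one. Call its rates
$k(\bs,\bs')$, and write $\Delta F=F(\bs')-F(\bs)$. Its generator, bilinear form and Dirichlet form are
\begin{equation}
\cL F=\sum_{\bs'}k\,\Delta F,\qquad
\Gamma(F,F')=\frac12\sum_{\bs'}k\,\Delta F\,\Delta F',\qquad \cE(g)=\av{\Gamma(g,g)}.
\end{equation}
The central estimate is a lower bound, independent of $N$, on the rate of escape from the set
$\cB=\{\bs:Y(\bs)\ge-\kappa\epsilon\}$.

\begin{proposition}\label{prop:escape}
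There are $\kappa,\epsilon_0>0$, depending only on $q,c,t,\delta$, with the following property. Let
$\epsilon\le\epsilon_0$, $y\ge\epsilon^{-6}$, $T\in[T_-,T_+]$, and let $N$ be large. On any graph
satisfying (G1) and (G2), every function $g$ that vanishes outside $\cB$ obeys
\begin{equation}
\cE(g)\ge\lambda_0\av{g^2},\qquad \lambda_0=\frac{(q-1)\,\delta\epsilon}{48q^2}.
\end{equation}
\end{proposition}

The proof is in App.~\ref{app:escape} and has three steps. A slowly evolving distribution must
concentrate on approximate solutions of the mean-field equations. Inside $\cB$, all such solutions are
close to the paramagnet. Close to the paramagnet, the direction $v$ is unstable, which rules out slow
evolution. A single sum rule gives both the first and the last step.

Drawing conclusions from slow evolution, without mixing, is the idea of locally stationary
distributions \cite{LMRRW}. Bounds on hitting times through restricted isoperimetric constants appear
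in Ref.~\cite{ZLC}. Our sum rule is a discrete counterpart of the positivity of the Witten Laplacian
\cite{Witten}. It replaces the log-Sobolev inequalities needed in Ref.~\cite{LMRRW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the event of Lemma~\ref{lem:graph}. In this proof $C$ may depend on all parameters except
$N$ and $dT$.

(a) Let $\epsilon<\kappa/2$ and define $X_0$ by $4X_0^2=\kappa\epsilon/(2C_0)$. By (G3),
\begin{equation}\label{eq:outside}
\bs\notin\cB\quad\Longrightarrow\quad\|X(\bs)\|\ge2X_0 .
\end{equation}
For a coloring $s$ put
$Z_{\sigma r}(s)=N^{-1}\sum_i(\delta_{\sigma_i,\sigma}-n_\sigma)(\delta_{s_i,r}-1/q)$. Then
$Q(s)=\frac q{q-1}\max_\pi\sum_rZ_{\pi(r),r}$. The rows and columns of $Z$ sum to zero, so for
$Z\neq0$ the matrix $(\one\one^T+Z/\|Z\|)/q$ is doubly stochastic. Its scalar product with $Z$ is
$\|Z\|/q$. By Birkhoff's theorem it is a mixture of permutations, whence $Q(s)\ge\|Z(s)\|/(q-1)$.

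Since $y^{-1}\sum_a\tau_aZ(s^a)=X/q$, we get $\overline Q\ge\|X\|/[q(q-1)]$. Moreover $Z(\hat s)$ has
mean $2X/q^2$ and variance $O(1/N)$. Both conclusions of (a) therefore hold whenever $\|X\|\ge X_0$,
with $Q_0=X_0/[q^2(q-1)]$.

(b) Let $P$ be the kernel of one Metropolis update, and $\cE_P$ its Dirichlet form. The acceptance
probability of a color is at least its heat-bath probability. Hence $\cE_P\ge\cE/(qNy)$. The
restriction of $P$ to $\cB$ is self-adjoint in $L^2(\pi_T)$ and has nonnegative entries, so its norm
equals its largest eigenvalue. By Proposition~\ref{prop:escape} this is at most $1-\lambda_0/(qNy)$.

By (G1) the range of $H$ is at most $CN$. Thus, in the window,
\begin{equation}\label{eq:range}
-\log\pi_T(\bs)\le CN,\qquad |\log\pi_T(\bs)-\log\pi_{T'}(\bs)|\le CN|\beta-\beta'| .
\end{equation}
Let $\nu$ be the law of the chain, killed when it leaves $\cB$, and put
$\|\nu\|_T^2=\sum_\bs\nu(\bs)^2/\pi_T(\bs)$. This norm bounds the total mass of $\nu$. It is at most
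$e^{CN}$ on entering the window. Each update multiplies it by at most $1-\lambda_0/(qNy)$, and all the
temperature changes together multiply it by at most $e^{CN}$. The window contains
$n\ge(T_+-T_-)/dT-1$ sweeps. The probability of never leaving $\cB$ is thus at most
$\exp(CN-n\lambda_0/q)$, which is below $e^{-N}$ when $C_1$ is large.

(c) Now let $\nu$ be the law of the chain without killing, and put $g=\sqrt{\nu/\pi_T}$. We bound the
entropy decrease by a standard argument \cite{Miclo}. By reversibility, one update lowers the relative
entropy of $\nu$ with respect to $\pi_T$ by $\av{\mathrm{Ent}_{P(\bs,\cdot)}(g^2)}$, where
$\mathrm{Ent}(f)=\mathbb E f\log f-\mathbb Ef\log\mathbb Ef$. Jensen's inequality gives
$\mathrm{Ent}(g^2)\ge\mathrm{Var}(g)$. Since $P(\bs,\bs)\ge1/q$,
\[
\av{\mathrm{Var}_{P(\bs,\cdot)}(g)}\ge
\Big\langle P(\bs,\bs)\sum_{\bs'}P(\bs,\bs')(\Delta g)^2\Big\rangle\ge\frac{2\cE(g)}{q^2Ny}.
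\]
By Eq.~\eqref{eq:range}, the relative entropy starts below $CN$, and the temperature changes add at
most $CN$ in total. The average of $\cE(g)$ over the $nNy$ updates of the window is therefore at most
$CN/n\le CN\,dT$.

Define the cutoff $\Theta=\min\{1,\max\{0,2-\|X\|/X_0\}\}$. It vanishes outside $\cB$ by
Eq.~\eqref{eq:outside}, and one move changes it by at most $C/N$. From
$\Delta(g\Theta)=\Theta(\bs')\Delta g+g(\bs)\Delta\Theta$ we get $\cE(g\Theta)\le2\cE(g)+C/N$.
Proposition~\ref{prop:escape} then gives
\[
\nu(\|X\|\le X_0)\le\av{g^2\Theta^2}\le\frac{2\cE(g)+C/N}{\lambda_0}.
\]
Averaging over the window, and using the bound on $\overline Q$ from (a), proves (c).
\end{proof}

\section{Discussion and perspectives}
\label{sec:disc}

A reversible single-spin dynamics with pairwise interactions can thus match the threshold of BP, also
in problems with a hard phase. This answers, for a suitable coupling, the question of Ref.~\cite{ART}
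on the optimality of RSA beyond the coloring instances simulated there. It also gives a positive
answer to the question of Ref.~\cite{LMRRW} as far as the KS threshold for partial recovery is
concerned, if replicas are allowed.

Proposition~\ref{prop:escape} makes no use of a tree-like structure. This is why the algorithm
tolerates short loops and small dense subgraphs placed by an adversary. Robust recovery at the KS
threshold was already achieved in Ref.~\cite{MRW} by trimming a matrix built from the Bethe Hessian.
Here it follows from the boundedness of the spins, with no preprocessing.

The result has clear limits. The constants $\gamma_0$ and $y$ are large and have not been optimized,
and $Q_0$ is small. We say nothing about the accuracy reached by cooling further to $T=0$, and nothing
about $c\le\cKS$. It remains open whether two replicas suffice, and whether the uniform ferromagnetic
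coupling reaches $\cKS$ exactly. Finally, the escape rate $\lambda_0$ does not depend on $N$, and the
factor $N$ in the number of sweeps comes only from Eq.~\eqref{eq:range}. A random initial condition
may therefore allow a much faster schedule.

\appendix

\section{Properties of the Bethe Hessian}
\label{app:graph}

We prove Lemma~\ref{lem:graph}. The count of negative eigenvalues follows Refs.~\cite{FM,MRW}. Test
vectors built from non-backtracking walks appear in Refs.~\cite{MRW,SZ}, and the correlation of the
negative eigenspace with the signal was established in Ref.~\cite{DM}. We give a short derivation of
the quadratic-form version that we need. Put $z=t\,\mathrm{sign}(\mu_2)$, $\cH=\cH(z)$ and
$\Lambda=\{l:z\mu_l>1\}$. Then $2\in\Lambda$, and $1\in\Lambda$ exactly when $\mu_2>0$.

\subsection{Number of negative eigenvalues}

Let $B$ be the non-backtracking matrix of $G$. Theorem~4 of Ref.~\cite{BLM} states that, with high
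probability, $B$ has one eigenvalue $\mu_l+o(1)$ for each $l$ with $\mu_l^2>c$, and that all its other
eigenvalues have modulus at most $\sqrt c+o(1)$. The Ihara-Bass formula \cite{Bass} reads
$\det(I-z'B)=(1-z'^2)^{|E|-N}\det\cH(z')$, where $|E|$ is the number of edges. Hence $\det\cH(z')$
has at most $|\Lambda|$ zeros between $0$ and $z$, counted with multiplicity.

Since $\cH(0)=I$, each negative eigenvalue of $\cH(z)$ crosses zero on the way. The order of a zero of
the determinant is at least the dimension of the kernel. So $\cH$ has at most $|\Lambda|$ negative
eigenvalues.

\subsection{Test vectors}

Fix $l\in\Lambda$, and drop the index $l$ from $\mu$ and $\phi$. Let $\phi^{(m)}_i$ be the sum of
$\phi(\sigma_j)$ over the endpoints $j$ of the non-backtracking walks of length $m$ starting at $i$.
We identify $\phi$ with $\phi^{(0)}$. On any graph,
\[
A\phi^{(0)}=\phi^{(1)},\qquad A\phi^{(1)}=\phi^{(2)}+D\phi^{(0)},\qquad
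A\phi^{(m)}=\phi^{(m+1)}+(D-I)\phi^{(m-1)}\quad(m\ge2).
\]
For $L\ge2$ these relations give
\begin{align*}
\cH\sum_{m=0}^Lz^m\phi^{(m)}&=(1-z^2)\phi-z^{L+1}\phi^{(L+1)}+z^{L+2}(D-I)\phi^{(L)},\\
\cH\phi^{(L)}&=\phi^{(L)}-z\phi^{(L+1)}-z(D-I)\phi^{(L-1)}+z^2(D-I)\phi^{(L)}.
\end{align*}
Put $\xi^{(m)}=\phi^{(m+1)}-\mu\phi^{(m)}$, and define
\[
f_l=\phi+\sum_{m=0}^{L-1}z^{m+1}\xi^{(m)}
=(1-z\mu)\sum_{m=0}^Lz^m\phi^{(m)}+z^{L+1}\mu\,\phi^{(L)} .
\]
Combining the two identities we obtain
\begin{equation}\label{eq:test}
\cH f_l=-a_l\phi_l+r_l,\qquad a_l=(z\mu_l-1)(1-t^2)\in(0,tc),\qquad
r_l=-z^{L+1}\big[\xi^{(L)}-z(D-I)\xi^{(L-1)}\big].
\end{equation}

The labeled graph converges locally in probability to the Galton-Watson tree in which a vertex of
class $\sigma$ has Poisson$(W_{\sigma\sigma'}n_{\sigma'})$ children of class $\sigma'$ \cite{vdH}. All
moments of the size of a ball of fixed radius are bounded uniformly in $N$. Vertex averages of local
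functions bounded by a power of that size thus converge in probability to their tree expectations.

On the tree, condition on the generations up to $m$. Then $\xi^{(m)}$ at the root has mean zero, and
its variance is at most $c\|\phi\|_\infty^2$ times the size of generation $m$. Hence
$\mathbb E(\xi^{(m)})^2\le Cc^m$ and $\mathbb E[(d-1)^2(\xi^{(L-1)})^2]\le Cc^L$. Since $t^2c<1$, we
find, with $C$ independent of $L$,
\[
\mathbb E f_l^2\le C,\qquad \mathbb E[\phi_kf_l]=\delta_{kl},\qquad \mathbb E\,r_l^2\le C(t^2c)^L .
\]
By Eq.~\eqref{eq:test}, the matrix $\Omega_{kl}=f_k^T\cH f_l/N$, with $k,l\in\Lambda$, converges in
probability to $-a_l\delta_{kl}+O((t^2c)^{L/2})$. For large $L$, with high probability,
$\Omega\preceq-\frac12\mathrm{diag}(a_l)$.

\subsection{Proof of (G1)--(G3)}

The form $\cH$ is negative definite on the span of the $f_l$, which has the largest possible dimension
$|\Lambda|$. It is therefore nonnegative on the $\cH$-orthogonal complement of that span. Decomposing
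any $x\in\mathbb R^N$ accordingly gives
\[
x^T\cH x\ge\frac1N\sum_{k,l\in\Lambda}(x^T\cH f_k)\,\Omega^{-1}_{kl}\,(x^T\cH f_l)
\ge-\frac4N\sum_{l\in\Lambda}\Big[a_l(\phi_l^Tx)^2+\frac{|r_l|^2|x|^2}{a_l}\Big].
\]
If $\mu_2<0$, then $M=\cH$. If $\mu_2>0$, then $M=\cH+4tc(\one\one^T-I)/N$, and the added term
compensates the term $l=1$. Given $\eta>0$, a large enough $L$ thus yields, with high probability,
\[
x^TMx\ge-\frac{4tc}N\sum_{l\ge2}(\phi_l^Tx)^2-\eta|x|^2\qquad\text{for all }x\in\mathbb R^N .
\]
Apply this to each color component of the order parameter, with $\eta=\epsilon^2/q^2$. We have
$|x_i|^2\le q^2/2$, and Parseval's identity gives
$N^{-2}\sum_{l\ge2}(\phi_l^Tx_{\cdot,r})^2=\sum_\sigma X_{\sigma r}^2/n_\sigma$. This proves (G3) for
$G$, with $C_0=4tc/\min_\sigma n_\sigma$ and with $\epsilon^2/2$ in place of $\epsilon^2$.

For (G2), fix one large $L$, independent of $\epsilon$. Let $f^{b}$ be $f_2$ with its entries larger
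than $b$ in modulus set to zero. The limit of $(f^b)^TMf^b/N$ is given by tree expectations. By
dominated convergence and $\mathbb Ef_2=0$, it tends to $\lim_N\Omega_{22}\le-a_2/2$ as $b\to\infty$.
For a large fixed $b$, the vector $v=f^b/b$ then satisfies $v^TMv\le-2\delta N$ with high probability,
where $\delta=\min\{1,a_2/(8b^2)\}$.

Changing one edge changes $v^TMv$ by at most $4$, and $NY$ by at most $2q^2$. So (G2) and (G3) survive
$\epsilon^4N$ changes when $\epsilon$ is small.

For (G1), let $k_i$ be the number of changed edges at $i$. The new degree is at most
$2\max(d_i,k_i)$. The sum in (G1) is therefore at most
$2\sum_{d_i>\epsilon^{-1/8}/2}d_i+4\epsilon^4N$. By the Poisson tail of the degrees, this is below
$\epsilon^3N$ with high probability. Finally, $G$ has $(c/2+o(1))N$ edges. \qed

\section{Computation of the escape rate}
\label{app:escape}

We prove Proposition~\ref{prop:escape}. Here $C$ and the constants in $O(\cdot)$ depend only on $q$,
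$c$ and $t$, and $\epsilon$ is small. In the window $\beta=O(\epsilon)$ and
$\epsilon/2\le\omega\le C\epsilon$.

\subsection{A sum rule}

\begin{lemma}\label{lem:sum}
Let $F$ be any function and $U=\cL F$. Suppose that $\sum_{\bs'}k(\Delta F)^2\le V$ for all $\bs$, and
that $|\Delta U|\le b$ on all moves with $\Delta F\ne0$. Then, for every $g$,
\begin{equation}
\Big\langle g^2\Big[\tfrac12U^2+\Gamma(U,F)-\tfrac18b^2\Big]\Big\rangle\le2V\cE(g).
\end{equation}
\end{lemma}

\begin{proof}
A bar denotes the average over the two ends of a move. By reversibility,
$\av{g^2U\,\cL F}=-\av{\Gamma(g^2U,F)}$. We insert
$\Delta(g^2U)=\overline{g^2}\,\Delta U+2\,\bar U\bar g\,\Delta g$ and use the symmetry of $\pi_Tk$.
This gives
\[
\av{g^2[U^2+\Gamma(U,F)]}=-\sum_{\bs,\bs'}\pi_Tk\;\bar U\bar g\,\Delta g\,\Delta F
\le\Big[2\cE(g)\sum_{\bs,\bs'}\pi_Tk\;\bar g^2\,\bar U^2(\Delta F)^2\Big]^{1/2}.
\]
In the last sum we bound $\bar g^2$ by $\overline{g^2}$, and then replace it with $g(\bs)^2$ by
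symmetry. We also have $\bar U^2\le2U(\bs)^2+b^2/2$ when $\Delta F\neq0$. The right-hand side is thus
at most
\[
2\big[V\cE(g)\,\av{g^2(U^2+b^2/4)}\big]^{1/2}\le2V\cE(g)+\tfrac12\av{g^2(U^2+b^2/4)}. \qedhere
\]
\end{proof}

\subsection{Approximate mean-field equations}

Call a vertex \emph{light} if $d_i\le\epsilon^{-1/8}$, and \emph{heavy} otherwise. Put
$\vartheta=\epsilon^{7/8}$. On a light vertex Eq.~\eqref{eq:tune} holds,
$\beta\sum_j|J_{ij}|=O(\vartheta)$ and $K_i=1+O(\vartheta)$. A tilde means that a field is set to zero
on the heavy vertices, and we write $\|f\|^2=N^{-1}\sum_{i\text{ light}}|f_i|^2$. Then
$\beta\|J\tilde f\|\le C\vartheta\|f\|$. By (G1), replacing $x$ with $\tilde x$ changes $Y$ into a
value $\tilde Y=Y+O(\epsilon^3)$.

Let $\psi(h)_r=e^{h_r}/\sum_{r'}e^{h_{r'}}$. All its derivatives are bounded. Let $\one_r$ be the
indicator vector of color $r$. The conditional law of $s_i^a$, for $\tau_a=\pm$, is $\psi(h_i^a)$ with
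\begin{equation}
h_i^a=-K_iu_i^\mp-\beta\sum_jJ_{ij}\big(\one_{s_j^a}-\one/q\big).
\end{equation}
The average of $h_i^a$ over the family $\pm$ is
$\bar h_i^\pm=-K_iu_i^\mp-\frac\beta q(Ju^\pm)_i$. Define
\[
\rho_i^\pm=\cL p_i^\pm=\frac2y\sum_{a:\tau_a=\pm}\psi(h_i^a)-p_i^\pm,\qquad
R=\|\rho^+\|^2+\|\rho^-\|^2 .
\]

Apply Lemma~\ref{lem:sum} to $F=p_i^\pm(r)$. A move that changes $F$ does not change the fields of its
own family on vertex $i$, so $\Delta U=-\Delta F$. We can take $V=b=2/y$, and
$\Gamma(U,F)\ge-1/y$. Summing over colors and families, and averaging over vertices, we get
\begin{equation}\label{eq:first}
\av{g^2\,(R-6q/y)}\le\frac{16q}{y}\,\cE(g).
\end{equation}

On a light vertex $h_i^a-\bar h_i^\pm=O(\vartheta)$, and this difference averages to zero over the
family. A Taylor expansion gives
\begin{equation}\label{eq:MF}
p_i^\pm=\psi(\bar h_i^\pm)+O(e_i),\qquad
\bar h_i^\pm=-K_iu_i^\mp-\frac\beta q(J\tilde u^\pm)_i+O(e_i),
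\end{equation}
where $e_i=\vartheta^2+|\rho_i^+|+|\rho_i^-|+\epsilon\sum_{j\text{ heavy}}|J_{ij}|$. By (G1), the last
term has squared norm $O(\epsilon^{5-1/8})$. Hence $\|e\|\le C\varrho$, where
$\varrho=\vartheta^2+\sqrt R$.

\subsection{Approximate solutions in $\cB$ are nearly paramagnetic}

We measure the distance from the paramagnet by
$S=N^{-1}\sum_{i\text{ light}}(|x_i|^4+|w_i|^2)$. Both $S$ and $\varrho$ are $O(1)$. Moreover
$\|x\|\le S^{1/4}$ and $\|w\|\le S^{1/2}$.

\begin{lemma}\label{lem:virial}
For every configuration, $S/(24q)\le-2\omega\tilde Y+C\varrho^{4/3}$.
\end{lemma}

\begin{proof}
We first show that the one-vertex equations $p^\pm=\psi(-u^\mp)$ have only the solution $u^\pm=0$.
(For the analogous fact on regular trees see Ref.~\cite{GSV}.) At a solution, $a_r=qp^+(r)$ and
$b_r=qp^-(r)$ have mean one over $r$. They satisfy $a_r=\alpha e^{-b_r}$ and $b_r=\alpha'e^{-a_r}$ for
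some $\alpha,\alpha'>0$. Jensen's inequality gives $\alpha\le e$. Each $a_r$ is a fixed point of
$a\mapsto\alpha\exp(-\alpha'e^{-a})$. The derivative of this map is $\alpha be^{-b}\le1$, with
$b=\alpha'e^{-a}$, and equality holds at one point at most. The fixed point is thus unique, so
$a_r=b_r=1$ for all $r$.

Next, for scalars $u^\pm=w\pm x$ with $|u^\pm|\le r_0$,
\[
\sum_\pm u^\pm\log(1+u^\pm)+2u^+u^-=4w^2-3wx^2+\tfrac23x^4+O\big(r_0(w^2+x^4)\big).
\]
The quadratic form in $(w,x^2)$ has determinant $5/12$ and trace $14/3$. Its smaller eigenvalue is
thus at least $5/56>1/12$. We fix $r_0<1/2$ so small that the whole expression is at least
$(w^2+x^4)/12$.

We claim that, on every light vertex,
\begin{multline}\label{eq:site}
\frac{|x_i|^4+|w_i|^2}{12q}+2(K_i-1)\big(|w_i|^2-|x_i|^2\big)
+\frac{2\beta}q\big[x_i\cdot(J\tilde x)_i+w_i\cdot(J\tilde w)_i\big]\\
\le Ce_i\big(|x_i|+|w_i|+e_i\big).
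\end{multline}
Suppose first that some component of $u_i^\pm$ exceeds $r_0$ in modulus. We have
$\rho_i^\pm=\psi(-u_i^\mp)-p_i^\pm+O(\vartheta)$. By the uniqueness just shown and by compactness,
$e_i$ is bounded below by a positive constant. The left side of Eq.~\eqref{eq:site} is $O(1)$, so the
claim holds.

Otherwise, the components of both $p_i^\pm$ and $\psi(\bar h_i^\pm)$ are bounded away from zero.
Taking logarithms in Eq.~\eqref{eq:MF} gives
\[
\log(\one+u_i^\pm)+K_iu_i^\mp+\frac\beta q(J\tilde u^\pm)_i=\text{const}\cdot\one+O(e_i).
\]
Take the scalar product with $u_i^\pm$, whose components sum to zero, and add the two signs. The scalar
inequality above and $\sum_rx_{i,r}^4\ge|x_i|^4/q$ give Eq.~\eqref{eq:site}.

We now sum Eq.~\eqref{eq:site} over the light vertices and divide by $N$. By Eq.~\eqref{eq:tune}, the
terms quadratic in $x$ give $2\omega(\tilde Y+\zeta\|x\|^2)\ge2\omega\tilde Y$. The terms with $w$
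outside the first fraction give at least $-C\vartheta S$. Therefore
\[
\frac S{12q}-C\vartheta S+2\omega\tilde Y\le C\big(\varrho S^{1/4}+\varrho^2\big).
\]
Young's inequality, $C\varrho S^{1/4}\le S/(48q)+C'\varrho^{4/3}$, completes the proof.
\end{proof}

\subsection{Nearly paramagnetic configurations are unstable}

Set the vector $v$ of (G2) to zero on the heavy vertices. By (G1) we still have
$v^TMv\le-\frac34\delta N$. Define
\begin{equation}
F=\frac1{\sqrt{yN}}\sum_{i,a}v_i\tau_a\,\delta_{s_i^a,1},\qquad
U=\cL F=\frac1{\sqrt{yN}}\sum_{i,a}v_i\tau_a\big[\psi(h_i^a)_1-\delta_{s_i^a,1}\big],
\end{equation}
and put $\chi=(q-1)/q^2$.

\begin{lemma}\label{lem:unstable}
For every configuration, $\Gamma(U,F)\ge\chi\omega\delta/4-C(\sqrt S+\varrho)$. Moreover, for every $g$,
\begin{equation}\label{eq:second}
\av{g^2\,[\Gamma(U,F)-C/N]}\le2\cE(g).
\end{equation}
\end{lemma}

\begin{proof}
Only moves on light vertices change $F$. Consider such a move of $s_i^a$ to the color $r$, and write
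$\tau=\tau_a$ and $m=\one_r-\one_{s_i^a}$. Then $\sqrt{yN}\,\Delta F=v_i\tau m_1$. The move shifts
$h_i^b$ by $-2qK_im/y$ for each of the $y/2$ replicas $b$ of the opposite family. It shifts $h_j^a$ by
$-\beta J_{ij}m$, and it changes no other field.

Let $\Sigma(h)$ be the Jacobian of $\psi$, and let $\Sigma_i^\pm$ be the average of $\Sigma(h_i^b)$
over the family $\pm$. Expanding to first order,
\begin{equation}\label{eq:dU}
\sqrt{yN}\,\tau\,\Delta U=v_i\big[(qK_i\Sigma_i^{-\tau}-I)m\big]_1
-\beta\sum_jJ_{ij}v_j\big[\Sigma(h_j^a)m\big]_1+O(\vartheta^2).
\end{equation}
The remainder collects terms $O(1/y)$ and $O(\beta^2\sum_jJ_{ij}^2)$. In particular,
Lemma~\ref{lem:sum} applies with $V=1$ and $b^2=O(1/N)$, which gives Eq.~\eqref{eq:second}.

Put $f_i=|x_i|+|w_i|+\vartheta$, so that $h_i^b=O(f_i)$ on light vertices. We have
$\Sigma(0)=(I-\one\one^T/q)/q$, and thus $q\Sigma(0)m=m$. If $\Sigma'$ is the differential of $\Sigma$
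at zero, it follows that
\[
(qK_i\Sigma_i^{-\tau}-I)m=(K_i-1)m+q\,\Sigma'[\bar h_i^{-\tau}]\,m+O(f_i^2),\qquad
\Sigma(h_j^a)m=m/q+O(f_j).
\]
Now average over $a$ in the family $\tau$, and over $r$ drawn from $\psi(h_i^a)$. The law of the pair
$(s_i^a,r)$ is uniform up to $O(f_i)$. Hence $mm^T$ averages to $2\Sigma(0)+O(f_i)$, and $m_1^2$
averages to $2\chi+O(f_i)$. The average of $yN\,\Delta F\Delta U$ is therefore
\[
2\chi\Big[(K_i-1)v_i^2-\frac\beta qv_i(Jv)_i\Big]+v_i^2\,\ell(\bar h_i^{-\tau})
+O\Big(f_i^2+\beta\sum_{j\text{ light}}|J_{ij}|f_j\Big),
\]
where $\ell$ is a fixed linear functional that does not depend on $\tau$.

To obtain $\Gamma(U,F)$, we average over the two families, sum over the light vertices, and divide by
$2N$. The terms linear in $x$ cancel between the families, because
\[
\bar h_i^++\bar h_i^-=-2K_iw_i-\frac{2\beta}q(J\tilde w)_i+O(e_i).
\]
Since $f_j\ge\vartheta$, the error terms contribute $O(\|f\|^2)$, and
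$\|f\|^2\le C(\sqrt S+\vartheta^2)$. Using Eq.~\eqref{eq:tune}, we find
\[
\Gamma(U,F)=-\frac{\chi\omega}N\,v^T(M+\zeta I)v+O(\sqrt S+\varrho).
\]
As $\zeta\le\delta/2$, the first term is at least $\chi\omega\delta/4$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:escape}}

Add Eq.~\eqref{eq:second} to $\epsilon^{-4}$ times Eq.~\eqref{eq:first}. Since $y\ge\epsilon^{-6}$,
every $g$ satisfies
\[
\av{g^2\,\mathcal W}\le3\cE(g),\qquad
\mathcal W=\Gamma(U,F)+\epsilon^{-4}R-6q\epsilon^2-C/N .
\]
We bound $\mathcal W$ from below on $\cB$, in two cases.

If $R\ge\vartheta^4=\epsilon^{7/2}$, Lemma~\ref{lem:unstable} gives $\Gamma(U,F)\ge-C$. Hence
$\mathcal W\ge\epsilon^{-1/2}-C\ge1$.

If $R<\vartheta^4$, then $\varrho\le2\epsilon^{7/4}$. On $\cB$ we have
$\tilde Y\ge-\kappa\epsilon-C\epsilon^3$, so Lemma~\ref{lem:virial} gives
$S\le C(\kappa\epsilon^2+\epsilon^{7/3})$. By Lemma~\ref{lem:unstable},
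\[
\mathcal W\ge\frac{\chi\delta\epsilon}8-C\big(\sqrt\kappa\,\epsilon+\epsilon^{7/6}+1/N\big).
\]
Choose first $\kappa$ small, then $\epsilon$ small, then $N$ large. In both cases
$\mathcal W\ge\chi\delta\epsilon/16=3\lambda_0$ on $\cB$, which proves the proposition. \qed

\section{Replicated Belief Propagation with a uniform coupling}
\label{app:RBP}

We prove Proposition~\ref{prop:uniform}. For perturbations that sum to zero over the colors, the
linearized equations in App.~D of Ref.~\cite{ART} decouple. For each color they read
\[
\varepsilon^{i\to j}=-\theta\sum_{k\in\partial i\setminus j}\varepsilon^{k\to i}+(y-1)\,g\,\delta^i,\qquad
\delta^i=-\theta\sum_{k\in\partial i}\varepsilon^{k\to i}+(y-2)\,g\,\delta^i,
\]
where $\theta=(1-e^{-\beta})/(q-1+e^{-\beta})$ and
$g=(e^{\gamma\beta/y}-1)/(q-1+e^{\gamma\beta/y})$. Put $K=(y-1)g/(1+g)>0$. Direct substitution shows
that
\[
\delta^i=\frac{x_i}{1+g},\qquad \varepsilon^{i\to j}=\frac{x_i+\theta x_j}{1-\theta^2}
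\]
solve these equations whenever $\cH(-\theta)x=(1-\theta^2)Kx$.

For any fixed $d$, with high probability the graph has a connected component that is a star with $d$
leaves. Let $x$ equal $1$ at its center, $-\theta$ on its leaves and $0$ elsewhere. Then
$x^T\cH(-\theta)x=1-\theta^2$ and $|x|^2=1+\theta^2d$. Choose $d$ so that $K(1+\theta^2d)>1$ at
$T=T_0$. The matrix $\cH(-\theta)-(1-\theta^2)KI$ then has a negative eigenvalue at $T_0$. It tends to
the identity as $T\to\infty$, so it is singular at some $T>T_0$. \qed

\end{document}
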